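# Exact hysteretic squashed entanglement of mixed-state topological order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hysteretic squashed entanglement $T_{\rm sq}$ has been proposed as a topological entanglement entropy for mixed states, but its definition requires an optimization over all state extensions. In this work, we solve that optimization for the Walker–Wang mixed state of every unitary premodular category $\mathcal C$, Abelian or not. The value is $\frac12\log(\dim\mathcal C/\dim\mathcal T)$, where $\mathcal T$ consists of the transparent anyons. This proves, for $T_{\rm sq}$, the recent suggestion that squashed diagnostics detect only the modular part of an anyon theory. The same number bounds $T_{\rm sq}$ from below on every state that local channels bring close to the model, with an error independent of the system size. We also give a closed formula for $T_{\rm sq}$ on all mixed stabilizer states, and show that its gap to the convex-roof upper bound can be arbitrarily large.

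---

The anyons of a topologically ordered ground state leave a universal constant in its entanglement entropy, the topological entanglement entropy (TEE) [1,2]. Mixed states support more general orders. Their anyons are expected to form a premodular category, in which some anyons may be transparent, meaning that they braid trivially with all others [3,4]. The usual TEE then also counts classical correlations. Which part of the anyon theory is carried by quantum correlations?

Three measures address this question. They are the convex roof of the quantum conditional mutual information, co(QCMI) [5], the topological entanglement of formation $\gamma_F$ [6], and the hysteretic squashed entanglement $T_{\rm sq}$ of Das, Yosifov, and Sun [7]. The main bound of Ref. [7], as refined in Ref. [8], is
$$
0\le T_{\rm sq}\le\gamma_F\le{\rm co(QCMI)}. \tag{1}
$$
Building on the pure-state TEE inequality [9,10], Lessa et al. bounded $\gamma_F$ from below for Abelian anyons [6]. Their bound does not pass to the smaller quantity $T_{\rm sq}$. Bejan and von Keyserlingk showed that all three measures vanish on the fermion-decohered toric code [8]. They suggested that the measures capture only the modular component of the anyon theory, and left open a general proof and the non-Abelian case. Related work connects the negativity to the modular component [11], introduces a recoverability invariant [12], and proves long-range entanglement for noisy non-Abelian codes [13]. To our knowledge, no nonzero value of $T_{\rm sq}$ has been established for a mixed topological state.

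Here, we determine $T_{\rm sq}$ exactly for every unitary premodular category (Theorem 1). We then show that this value is a robust lower bound throughout the corresponding phase (Theorem 2). The lower bounds come from two coherent informations evaluated on crossing loops. The optimal extension is a mirror image of the region $BC$.

*Preliminaries.—* Logarithms are in base 2, $S(M|P)=S(MP)-S(P)$, and $I(A;C|B)=S(A|B)-S(A|BC)$. For a finite-dimensional state $\rho_{ABCD}$, the measure of Ref. [7] is
$$
T_{\rm sq}(A;C|B)_\rho=\frac12\inf_{{\rm tr}_E\,\sigma_{ABCDE}=\rho}I(A;C|BE)_\sigma .
$$
The quantities $\gamma_F$ and co(QCMI) minimize the average of $\frac12I(A;C|B)$ over decompositions of $\rho$ into mixed and pure states, respectively.

We use strong subadditivity [14] and its standard consequences: data processing, concavity of the conditional entropy, and weak monotonicity, $S(M|P)+S(M|P')\ge0$ for disjoint $P,P'$. We also use Winter's continuity bound [15]. If two states on $MP$ have trace distance at most $\varepsilon\le1$, their values of $S(M|P)$ differ by at most
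$$
\eta(\varepsilon)=2\varepsilon\log\dim M+(1+\varepsilon)\,h_2\!\left(\frac{\varepsilon}{1+\varepsilon}\right), \tag{2}
$$
where $h_2$ is the binary entropy.

*Properties.—* We start with a lower bound that does not involve the extension. It generalizes the coherent-information bound on squashed entanglement [16].

**Lemma 1.** *Apply any channel $A\to MA'A''$ to $\rho_{ABCD}$. The entropies of the output satisfy*
$$
2T_{\rm sq}(A;C|B)_\rho\ge-S(M|A'BC)-S(M|A''CD).
$$

The two conditioning systems share $C$, so weak monotonicity does not prevent the right-hand side from being positive.

For stabilizer states, the optimization can be solved for every partition. Write $\mathcal S_X$ for the elements of a stabilizer group $\mathcal S$ supported on $X$, and $s_A$ for the tensor factor of $s$ on $A$.

**Proposition 1.** *Let $\rho$ be the maximally mixed state of a qudit stabilizer code with group $\mathcal S$. Let $\mathcal K$ consist of those $s\in\mathcal S_{ABC}$ for which $s_A$ commutes with all of $\mathcal S_{ACD}$. Then*
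$$
T_{\rm sq}(A;C|B)_\rho=\frac12\log\frac{|\mathcal S_{ABC}|}{|\mathcal K|}.
$$

Both results are proved in the Supplemental Materials. For qubits, Proposition 1 reduces $T_{\rm sq}$ to half the rank of a binary commutation matrix, in any spatial dimension. With trivial $D$, it evaluates the squashed non-Markovianity of Ref. [17].

The upper bounds in Eq. (1) can be far from tight. Take $k$ copies of the three-qutrit code [18], with shares $A,B,C$ and trivial $D$. The marginal on $AC$ is maximally mixed, so $\mathcal S_{ACD}$ is trivial and $T_{\rm sq}=0$. Every state $\tau$ on the code space has $S(B)=k\log3$ and $S(AB)=S(BC)=k\log3+S(\tau)$. Hence $I(A;C|B)_\tau=k\log3+S(\tau)$, and $\gamma_F={\rm co(QCMI)}=\frac k2\log3$.

*Model.—* Let $\mathcal C$ be a unitary premodular category, whose simple objects $x$ have quantum dimensions $d_x$. Its transparent objects form the Müger center $\mathcal T$. Set
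$$
\Delta=\sum_{x\in\mathcal C}d_x^2,\qquad \Delta_{\mathcal T}=\sum_{t\in\mathcal T}d_t^2,\qquad \delta=\log\frac{\Delta}{\Delta_{\mathcal T}} .
$$

Given a framed graph $\Gamma\subset S^3$, assign to each vertex $v$ of degree $k$ the space
$$
\mathcal H_v=\bigoplus_{x_1,\dots,x_k}{\rm Hom}(1,x_1\otimes\dots\otimes x_k),\qquad\langle\phi,\phi'\rangle=\phi^\dagger\phi' .
$$
The Walker–Wang state [19] is defined, up to normalization, by
$$
\langle\Gamma|\textstyle\bigotimes_v\phi_v\rangle={\rm ev}(\Gamma,\phi)\prod_e\sqrt{d_{x_e}} .
$$
Here ${\rm ev}$ evaluates the labeled diagram in $\mathcal C$. The amplitude is zero unless the two ends of every edge carry dual labels.

Let $\Lambda$ be a square grid drawn on a sphere. It consists of $w\times w$ blocks, with odd $w\ge3$, arranged in the Levin–Wen partition
$$
\begin{matrix}
D_2&D_2&D_2&D_2&D_2\\
D_2&A&B_1&C&D_2\\
D_2&A&D_1&C&D_2\\
D_2&A&B_2&C&D_2\\
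D_2&D_2&D_2&D_2&D_2
\end{matrix}
$$
with $B=B_1B_2$ and $D=D_1D_2$. Place a copy $\bar\Lambda$ directly beneath $\Lambda$, and join each site to its copy by a rung. We define $\rho_{\mathcal C}$ as the reduced state, on the upper layer, of the Walker–Wang state of this graph. This is the slab construction of Ellison and Cheng [3] in its thinnest form. We write $\bar Y$ for the lower copy of a region $Y$.

*Topological order of mixed states.—* Our main result is the following. It is proved in Appendix C.

**Theorem 1.** *For every unitary premodular category $\mathcal C$,*
$$
T_{\rm sq}(A;C|B)_{\rho_{\mathcal C}}=\frac12\log\frac{\Delta}{\Delta_{\mathcal T}} .
$$
*The infimum is attained by $E=\bar B\bar C$.*

There is no finite-size correction, and transparent bosons and fermions are removed in the same way. In particular, $T_{\rm sq}$ vanishes exactly when every anyon is transparent. Table I gives examples. Its second row agrees with the zero found in Ref. [8].

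| $\mathcal C$ | $\Delta$ | $\Delta_{\mathcal T}$ | $T_{\rm sq}$ |
|---|---|---|---|
| ${\rm Rep}(G)$ | $\lvert G\rvert$ | $\lvert G\rvert$ | $0$ |
| $\{1,f\}$, $f$ a fermion | $2$ | $2$ | $0$ |
| Toric code or Ising | $4$ | $1$ | $\log2$ |
| Fibonacci | $\frac{5+\sqrt5}2$ | $1$ | $\frac12\log\frac{5+\sqrt5}2$ |
| Integer spins of $SU(2)_4$ | $6$ | $2$ | $\frac12\log3$ |
| Integer spins of $SU(2)_6$ | $8+4\sqrt2$ | $2$ | $\frac12\log(4+2\sqrt2)$ |

*Table I. Values given by Theorem 1. The last two theories are non-Abelian and have a transparent boson and a transparent fermion, respectively.*

Mixed-state phases are defined by conversion through local channels [6,20]. A *stochastic local channel of range $r$* is a mixture of channel circuits in which the past light cone of each site lies within distance $r$, in the maximum norm.

Let $\ell_1$ be the square loop through the centers of the eight blocks of $ABC$. Let $\ell_2$ be the rectangular loop that runs through the centers of the middle row of blocks and returns through the centers of the upper $D_2$ blocks.

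**Theorem 2.** *Let $\rho$ be any state on $\Lambda$, and let $\mathcal N$ be a stochastic local channel of range $r\le(w-1)/4$. Suppose that the marginals of $\mathcal N(\rho)$ on $\ell_1$ and on $\ell_2$ are each within trace distance $\varepsilon$ of those of $\rho_{\mathcal C}$. Then*
$$
T_{\rm sq}(A;C|B)_\rho\ge\frac12\log\frac{\Delta}{\Delta_{\mathcal T}}-\eta(\varepsilon),
$$
*where $\eta$ is given by Eq. (2) with $\dim M=\sum_{x,y,z}N_{xy}^z$, the sum of the fusion multiplicities of $\mathcal C$.*

The error term is independent of $w$ and $r$, whereas the general continuity bound of Ref. [7] grows with the size of the regions. By Eq. (1), the theorem also extends the lower bound of Ref. [6] on $\gamma_F$ to non-Abelian anyons and approximate conversions.

**Corollary 1.** *If $\rho$ in Theorem 2 is obtained from $\rho_{\mathcal C}$ by arbitrary on-site noise, then*
$$
\tfrac12\delta-\eta(\varepsilon)\le T_{\rm sq}(A;C|B)_\rho\le\tfrac12\delta .
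$$

Thus $T_{\rm sq}$ stays quantized whenever the noise can be undone locally. Theorem 2 and Corollary 1 also hold with $\rho_{\mathcal C}$ replaced by any string-net ground state [21]. In that case $\frac12\delta$ becomes $\log\mathcal D$, where $\mathcal D$ is the total quantum dimension, and $\dim M$ is the dimension of one site.

*Discussion.—* Theorems 1 and 2 identify $\frac12\log(\Delta/\Delta_{\mathcal T})$ as the minimum of $T_{\rm sq}$ over all states that local channels convert into $\rho_{\mathcal C}$. Equality cannot hold for every such state, because shallow circuits can add spurious TEE even to pure states [22]. The formula also explains the example of Ref. [8]: the only nontrivial anyon of the fermion-decohered toric code is transparent.

We have not assumed or proved that the states $\rho_{\mathcal C}$ represent every two-dimensional mixed-state phase. Corollary 1 assumes local recoverability and does not supply a new noise threshold. For $\gamma_F$ and co(QCMI) we obtain the lower bound only, and it remains open whether they attain it for every $\mathcal C$.

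## Appendix

*Appendix A: Local moves.—* We use three standard moves of the string-net calculus [21,23].

**(0) Isotopy.** Evaluation is invariant under isotopy. Reordering the edges at a vertex or changing a framing acts on $\mathcal H_v$ by braidings, rotations, and twists, all of which are unitary.

**(1) Contraction.** Let an edge $e$ join distinct vertices $u,v$. Gluing along it, $\phi\otimes\chi\mapsto\sqrt{d_x}\,\phi\circ_x\chi$, defines a unitary
$$
\bigoplus_x{\rm Hom}(1,P\otimes x)\otimes{\rm Hom}(1,\bar x\otimes P')\to{\rm Hom}(1,P\otimes P').
$$
Indeed, Schur's lemma gives $\|\phi\circ_x\chi\|^2=\|\phi\|^2\|\chi\|^2/d_x$, and semisimplicity gives orthogonality and surjectivity. Hence $|\Gamma\rangle$ is the image of $|\Gamma/e\rangle$ under an isometry into $\mathcal H_u\otimes\mathcal H_v$. We also use this isometry to split a vertex.

**(2) Deletion.** Suppose that a cycle bounds a disk whose interior misses $\Gamma$. Contract all but one of its edges, and shrink the last one across the disk. That edge now contributes the map $\sum_x\sqrt{d_x}\,{\rm id}\otimes{\rm ev}_x$. Since ${\rm ev}_x{\rm ev}_x^\dagger=d_x$, the adjoint of this map is $\sqrt\Delta$ times an isometry. Any one edge of the cycle can therefore be deleted, up to an isometry on the vertices of the cycle.

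A move that involves only vertices of a set $X$, or only vertices of its complement, preserves $S(X)$. It also preserves the number $n(X)$ of cut edges, those joining $X$ to its complement.

*Appendix B: Entropy of a cut.—* Fix two concentric spheres. Call a cut *layered* if such moves bring $\Gamma$ into the following position. The set $X$ spans a connected graph drawn on one sphere, its complement spans a connected graph drawn on the other, and the cut edges run monotonically between the spheres.

Call the cut *clasped* if the position is the same except for two further edges, one with both ends in $X$ and one with both ends in the complement. These two edges leave their spheres, hook once in a small box halfway between them, and are monotone outside the box.

The next lemma is a version of the Walker–Wang entropy calculations of Refs. [24,25]. Bridgeman, Brown, and Elman [25] expressed the analogous term through a connected $S$ matrix and conjectured its relation to the Müger center. We derive the form needed here. Put $\alpha=\log\Delta-\sum_x(d_x^2/\Delta)\log d_x$.

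**Lemma 2.** *Let $n=n(X)\ge2$. A layered cut has $S(X)=n\alpha-\log\Delta$. A clasped cut has $S(X)=n\alpha-\log\Delta+\delta$.*

*Proof.* Contract a spanning tree on each sphere. The remaining edges on a sphere are loops. They bound empty disks on the side facing away from the other sphere, so they can be deleted. Two vertices remain, joined by braids, which we absorb by move (0).

Fix the cut labels and write $\mathbf x=x_1\otimes\dots\otimes x_n$. In the layered case, the matrix of amplitudes is $\prod_i\sqrt{d_{x_i}}$ times the identity on ${\rm Hom}(1,\mathbf x)$.

In the clasped case, let $L=\bigoplus_x x\otimes\bar x$. The matrix is $\prod_i\sqrt{d_{x_i}}$ times the action of ${\rm id}\otimes\Sigma$ on ${\rm Hom}(1,\mathbf x\otimes L)$. The component $x\otimes\bar x\to y\otimes\bar y$ of $\Sigma\in{\rm End}(L)$ is $\sqrt{d_xd_y}$ times the clasp.

We claim that $\Sigma^\dagger\Sigma$ is proportional to a projection. In its $(x',x)$ component, the $y$ strand closes into an untwisted loop of weight $d_y$ around the two arcs labeled $x$ and $x'$. Resolve these two arcs into simple channels $t$. Summed over $y$ with weight $d_y$, a loop around $t$ gives $\Delta$ if $t\in\mathcal T$ and zero otherwise [26]. Therefore
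$$
\Sigma^\dagger\Sigma=\Delta\sum_{t\in\mathcal T}d_tB_t,
$$
where
$$
(B_t)_{x'x}=\sqrt{\frac{d_x}{d_{x'}}}\sum_\mu(v_\mu^\dagger\otimes v_\mu^\vee)\circ({\rm id}_x\otimes{\rm coev}_t\otimes{\rm id}_{\bar x}).
$$
The $v_\mu:x'\to x\otimes t$ form an orthonormal basis of isometries, and $v_\mu^\vee$ is the dual morphism. The normalization follows because the resolution carries the factor $d_t$ with vertices $v_\mu/\sqrt{d_{x'}}$.

The $B_t$ are the string-net plaquette operators of a face with one edge. They satisfy $B_1={\rm id}$ and $B_tB_s=\sum_uN_{st}^uB_u$. To see the latter, note that the square roots telescope and that the sum does not depend on the orthonormal basis chosen for ${\rm Hom}(x'',x\otimes s\otimes t)$.

Since $\mathcal T$ is closed under fusion and duals, $\sum_{s,t\in\mathcal T}d_sd_tN_{st}^u=\Delta_{\mathcal T}d_u$ for $u\in\mathcal T$. Hence
$$
\Pi=\frac{\Sigma^\dagger\Sigma}{\Delta\Delta_{\mathcal T}}=\frac1{\Delta_{\mathcal T}}\sum_{t\in\mathcal T}d_tB_t
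$$
is an orthogonal projection. The quantum trace of $B_t$ is a sum of diagrams with two loops joined by a single $t$ line. It vanishes unless $t=1$, when it equals $d_L=\Delta$. The image $K$ of $\Pi$ thus has quantum dimension $d_K=\Delta/\Delta_{\mathcal T}$.

Take $K=1$ in the layered case. In both cases, the nonzero eigenvalues of the reduced state are $Z^{-1}\prod_id_{x_i}$, with multiplicity $\dim{\rm Hom}(1,\mathbf x\otimes K)$. The identity $\sum_xd_x\dim{\rm Hom}(1,x\otimes Y)=d_Y$ gives $Z=\Delta^{n-1}d_K$. Because $n\ge2$, it also shows that each label has distribution $d_x^2/\Delta$. Thus
$$
S(X)=\log Z-n\sum_x\frac{d_x^2}{\Delta}\log d_x=n\alpha-\log\Delta+\log d_K .\qquad\square
$$

Two configurations let us apply Lemma 2 to the model.

**Nested layers.** Let $Y'\subseteq Y\subseteq\Lambda$, with $Y$ and $\Lambda\setminus Y'$ nonempty and connected. Then the cut $X=Y\cup\overline{Y'}$ is layered.

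To see this, use the vertical square faces to delete the lower edges within $Y'$ and the upper edges within $\Lambda\setminus Y$. Contract the rungs of $Y'$ upward and those of $\Lambda\setminus Y$ downward. The upper sphere now carries the graph of $Y$, and the lower sphere carries that of $\Lambda\setminus Y'$. Each cut edge is a rung or descends within its own vertical square. The same argument applies with the layers exchanged.

**An inverted pair.** Suppose that $u\in X$ lies directly beneath $u'\notin X$ and is joined to it. Let four neighbors surround the pair in the cyclic order $p_1,q_1,p_2,q_2$. Within $X$, the vertex $u$ has one edge to each $p_i$. Within the complement, $u'$ has one edge to each $q_j$.

Slide $u$ horizontally to $p_1$ and $u'$ to $q_1$, and contract. This leaves the two diagonals $e=p_1p_2$ and $f=q_1q_2$, with $e$ passing under $f$. Every cut edge among these vertices now joins some $p_i$ to some $q_j$ along a side of the quadrilateral, away from the crossing. When $X$ is placed on the upper sphere and its complement on the lower one, these cut edges become monotone, while $e$ and $f$ form a clasp.

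*Appendix C: Proofs of main results.—*

**Theorem 1.** *$T_{\rm sq}(A;C|B)_{\rho_{\mathcal C}}=\delta/2$, attained by $E=\bar B\bar C$.*

*Proof.* **Upper bound.** Take $E=\bar B\bar C$. The regions $ABC$, $BC$, $AD$, and $ACD$ are connected. The cuts $BCE$ and $ABCE$ therefore have nested layers, as does $BE$ with the layers exchanged. All three are layered.

For the cut $ABE$, contract each of $A,B_1,B_2,C,D_1,D_2$ to a vertex, in the same way in both layers, and delete the resulting loops. Each layer becomes an octahedron with multiple edges. Its poles are $A$ and $C$, and its equator is $B_1,D_1,B_2,D_2$. Parallel edges on the same side of the cut bound empty disks, so we keep only one from each such bundle. Contract the rungs of each $B_i$ upward and those of each $D_j$ downward.

The upper sphere now carries the path $B_1AB_2$, and the lower sphere carries $D_1\bar AD_2$. The cut edges on the equator and in the hemisphere of $A$ are monotone. In the other hemisphere, $\bar C$ and $C$ form an inverted pair, with $p_i=B_i$ and $q_j=D_j$. The cut is therefore clasped.

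The combination $n(ABE)+n(BCE)-n(BE)-n(ABCE)$ is twice the number of edges between $A$ and $C$, which is zero. Lemma 2 then gives
$$
I(A;C|BE)=S(ABE)+S(BCE)-S(BE)-S(ABCE)=\delta .
$$

**Lower bound.** Inside $A$, the loops $\ell_1$ and $\ell_2$ meet at a single site $o$, where they cross. Split $o$ by move (1) into an upper vertex $M$ and a lower vertex $o'$. The vertex $M$ takes the two edges of $\ell_2$. The vertex $o'$ takes the two edges of $\ell_1$ and the rung. Since $M$ is trivalent, $\dim M=\sum N_{xy}^z$.

Set $X_1=(\ell_1\setminus o)\cup o'$ and $X_2=\ell_2\setminus o$. For any state $\omega$ on $\Lambda$, apply the splitting isometry and define
$$
W(\omega)=-S(M|X_1)-S(M|X_2). \tag{3}
$$
We have $X_1\subseteq ABC$ and $X_2\subseteq ACD$, and their parts in $A$ are disjoint. Lemma 1 and strong subadditivity give $2T_{\rm sq}(A;C|B)_\omega\ge W(\omega)$.

Now evaluate $W(\rho_{\mathcal C})$. The cuts $MX_1=\ell_1$ and $X_2$ have nested layers with $Y'=\varnothing$. The same reduction shows that $MX_2$ is layered, after $o'$ is lowered along its rung with the rest of the complement.

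For the cut $X_1$, the vertices $o'$ and $M$ form an inverted pair. The $p_i$ are the neighbors of $o$ on $\ell_1$, and the $q_j$ are its neighbors on $\ell_2$. The rung of $o'$ descends monotonically beneath $e$. Elsewhere, use the reduction for nested layers. Apart from the clasp, the upper sphere carries the path $\ell_1\setminus o$ and the lower sphere carries $\bar\Lambda$. This cut is therefore clasped.

The vertex $M$ has two edges to $X_2$ and one to $o'$. Hence $n(X_1)=n(MX_1)-1$ and $n(MX_2)=n(X_2)-1$. By Lemma 2,
$$
-S(M|X_1)=\delta-\alpha,\qquad -S(M|X_2)=\alpha .
$$
Thus $W(\rho_{\mathcal C})=\delta$, which matches the upper bound. $\square$

**Theorem 2.** *Under the stated hypotheses, $T_{\rm sq}(A;C|B)_\rho\ge\delta/2-\eta(\varepsilon)$.*

*Proof.* First let $\mathcal N$ be a single circuit. Dilate it to a unitary circuit $U$ with ancillas at the sites. We separate its gates by light cones, as in Ref. [9].

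Write $Y^+$ for the $r$-neighborhood of $Y$, and let $O=\{o\}^+$. Since $w\ge4r+1$,
$$
\ell_1^+\subseteq ABC,\qquad \ell_2^+\subseteq ACD,\qquad O^+\subseteq A,\qquad \ell_1^+\cap\ell_2^+\cap A=O .
$$
Factor $U=U_1U_0$, where $U_0$ contains the gates in the past light cone of $O$. Then $U_0$ acts within $A$, and $U_1$ acts trivially on $O$.

Define a channel on $A$ that adds the ancillas, applies $U_0$, discards the ancillas at $o$, and splits $o$. It outputs $M$ and
$$
A'=(X_1\cap O)\cup\big((A\cap\ell_1^+)\setminus O\big),\qquad
A''=(X_2\cap O)\cup\big((A\cap\ell_2^+)\setminus O\big),
$$
where $o'$ counts as part of $O$. These three systems are disjoint.

The gates of $U_1$ in the past light cone of $\ell_1$ act within $\ell_1^+\setminus O$. A channel on $A'BC$ therefore produces $X_1$, in the same joint state with $M$ as in $\mathcal N(\rho)$. Likewise, a channel on $A''CD$ produces $X_2$. Lemma 1 and data processing give
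$$
2T_{\rm sq}(A;C|B)_\rho\ge W(\mathcal N(\rho)). \tag{4}
$$

The function $W$ is convex, so Eq. (4) extends to mixtures of circuits. Its first term depends only on the marginal on $\ell_1$, and its second only on the marginal on $\ell_2$. Applying Eq. (2) to each term gives $W(\mathcal N(\rho))\ge\delta-2\eta(\varepsilon)$. $\square$

*Proof of Corollary 1.* Start from the optimal extension of $\rho_{\mathcal C}$, apply the noise, and add to $E$ the Stinespring environment of the noise on $B$. The conditioning system has then undergone an isometry. The noise on $A$ and $C$ cannot increase the QCMI, and the noise on $D$ does not affect it. Hence $T_{\rm sq}\le\delta/2$. The lower bound is Theorem 2. $\square$

Finally, consider a string-net ground state on $\Lambda$, with each edge label stored at both ends as above. A region with $n$ cut edges and $b$ boundary circles has entropy $n\alpha-b\log\mathcal D$, for a model-dependent constant $\alpha$ [2]. In Eq. (3), take $M=o$ and $X_i=\ell_i\setminus o$. Removing $o$ from either loop preserves $n$ and lowers $b$ from two to one, so $W=2\log\mathcal D$. Also $I(A;C|B)=2\log\mathcal D$ [2]. The last two proofs now apply unchanged.

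## Supplemental Materials

*Proof of Lemma 1.* Apply the channel to an arbitrary extension $\sigma_{ABCDE}$. Data processing and the chain rule give
$$
I(A;C|BE)_\sigma\ge I(MA';C|BE)\ge I(M;C|A'BE)=S(M|A'BE)-S(M|A'BCE).
$$
The systems $A'BE$ and $A''CD$ are disjoint, so $S(M|A'BE)\ge-S(M|A''CD)$. Strong subadditivity gives $S(M|A'BCE)\le S(M|A'BC)$. The resulting bound is independent of the extension. $\square$

*Proof of Proposition 1.* **Lower bound.** We use the string-operator mixing of Ref. [9], in the form of a conditional one-time pad [27]. Let $\sigma$ be any extension of $\rho$. It is supported on the code space, so every stabilizer fixes it. Choose $h\in\mathcal S_{ACD}$ uniformly, record it in a classical register $M$, and apply $h_A$. As in Lemma 1,
$$
I(A;C|BE)_\sigma\ge I(M;ABCE)-I(M;ABE).
$$
Since $h_A\sigma h_A^\dagger=h_{CD}^\dagger\sigma h_{CD}$, the marginal on $ABE$ does not depend on $h$. The last term therefore vanishes.

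Measuring $\mathcal S_{ABC}$ reveals the commutation phases of its elements with $h_A$. As $h$ varies, these characters form a group whose annihilator is $\mathcal K$. They are thus uniformly distributed over $|\mathcal S_{ABC}/\mathcal K|$ values, and $I(M;ABCE)\ge\log|\mathcal S_{ABC}/\mathcal K|$.

**Upper bound.** Let $N$ be the group of Pauli operators commuting with $\mathcal S$. The canonical purification $|\sqrt\rho\rangle$ is a stabilizer state with group
$$
\mathcal G=\{sg\otimes g^*:s\in\mathcal S,\ g\in N\}.
$$
Indeed, these operators fix it, and their number equals the dimension of the doubled space. Let $E$ be the mirror copy of $BC$. From $S(X)=\log\dim X-\log|\mathcal G_X|$ we obtain
$$
I(A;C|BE)=\log\big|\mathcal G_{ABCE}/(\mathcal G_{ABE}\,\mathcal G_{BCE})\big| . \tag{5}
$$
An element $sg\otimes g^*$ lies in $\mathcal G_{ABCE}$ exactly when $g$ is supported on $BC$ and $s$ on $ABC$. In that case $g\otimes g^*\in\mathcal G_{BCE}$. Hence $\mathcal S_{ABC}$ maps onto the quotient in Eq. (5).

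It remains to show that $\mathcal K$ lies in the kernel. For $s\in\mathcal K$, commutation with $s_A$ is a character of $\mathcal S$ that is trivial on $\mathcal S_{ACD}$. It therefore depends only on the restriction of a stabilizer to $B$. Characters of subgroups of a finite Abelian group extend, so this character is canceled by some Pauli operator $b$ on $B$. That is, $s_Ab\in N$.

The operator $g=s^{-1}s_Ab$ belongs to $N$ and is supported on $BC$. Consequently
$$
s\otimes1=(s_Ab\otimes g^*)(g\otimes g^*)^{-1}\in\mathcal G_{ABE}\,\mathcal G_{BCE}.
$$
Eq. (5) is thus at most $\log|\mathcal S_{ABC}/\mathcal K|$. $\square$
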